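\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S^{n-1}}
\newcommand{\EE}{\mathbb E}
\newcommand{\cD}{\mathcal D}
\newcommand{\cN}{\mathcal N}
\newcommand{\cL}{\mathcal L}
\newcommand{\ep}{\epsilon}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Blow-downs of spacelike translating solitons]{Blow-downs of entire spacelike translating solitons with arbitrary velocity and forcing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which convex functions are blow-downs of entire spacelike translating solitons in Minkowski space, for every velocity and every constant forcing term. The solitons are constructed by prescribing a probability measure at infinity. As consequences, we list all blow-downs of unforced solitons and answer a question of Aarons completely.
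\end{abstract}

\maketitle

\section{Introduction}

Let $\R^{n+1}_1$, $n\ge2$, be Minkowski space with the inner product $\lan(x,s),(y,t)\ran=x\cdot y-st$. If $u$ is smooth on $\R^n$ and $|Du|<1$, its graph $M$ has future unit normal $\nu=(Du,1)/v$ and mean curvature $H=\operatorname{div}(Du/v)$, where $v=\sqrt{1-|Du|^2}$. Fix a vector $T=(b,a)\in\R^n\times\R$ and a number $c$. The translates $M+tT$ move with normal speed $H-c$ exactly when
\begin{equation}\label{geo}
H=c-\lan T,\nu\ran .
\end{equation}
In terms of $u$, this equation reads
\begin{equation}\label{eq}
\tr\big(G(Du)D^2u\big)=f(Du),
\end{equation}
where
$$G(p)=I+\frac{p\otimes p}{1-|p|^2},\qquad f(p)=a-b\cdot p+c\sqrt{1-|p|^2}.$$
By an \emph{entire solution} we mean a smooth solution of \eqref{eq} on $\R^n$ with $|Du|<1$. Its \emph{blow-down} is $\lim_{r\to\infty}u(rx)/r$, when this limit exists for all $x$. For a bounded set $E\subset\R^n$ put $V_E(x)=\sup_{p\in E}p\cdot x$, and let $Q$ be the class of functions $V_\Lambda$ with $\Lambda\subset\Sp$ closed and nonempty.

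For $T=0$ and $c>0$, Treibergs \cite{T} realized every nonlinear element of $Q$ as a blow-down, and the solutions were later classified by Bonsante, Seppi and Smillie \cite{BSS}. For $T=(0,1)$ and $c=0$, the radial solution was studied by Ecker \cite{E} and Jian \cite{J}, and Jian showed that convex solutions blow down to elements of $Q$. Aarons \cite{A} asked whether all elements of $Q$ occur when $b=0$ and $a>0$; see \cite[\S1]{D}. The closest result to ours is that of Ding \cite{D}: \emph{if $b=0$, $a>0$ and $c\ge0$, every nonlinear $V\in Q$ is the blow-down of a convex entire solution.} Spruck and Xiao \cite{SX} treated uniformly spacelike solutions for $b=0$, $c>-a>0$, and related solitons of fully nonlinear flows were constructed in \cite{B,RWX}. For null or spacelike $T$, the published examples known to us are curves, ruled surfaces and hypersurfaces with symmetries; see \cite{AL,H,KO}.

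We remove all restrictions on $T$ and $c$ and obtain a necessary and sufficient condition. Let $B$ be the open unit ball of $\R^n$ and
$$\Gamma=\Sp\cup\{p\in B:\ f(p)=0\}.$$
We call a nonempty set $E\subset\Gamma$ \emph{admissible} if it is not a single unit vector, and $f>0$ at every non-extreme point of its convex hull $\conv E$. It is important that we do not take the closure of the convex hull.

\begin{theorem}\label{main}
Let $T$ and $c$ be arbitrary. A convex function $V$ is the blow-down of an entire solution of \eqref{eq} if and only if $V=V_E$ for an admissible set $E$. In that case it is the blow-down of a convex entire solution.
\end{theorem}

In the ``only if'' part the solution is not assumed to be convex. Without forcing, no assumption on $V$ is needed either.

\begin{theorem}\label{unforced}
Let $c=0$. Then every entire solution has a blow-down.
\begin{enumerate}
\item If $a\ge|b|$ and $T\neq0$, the blow-downs are exactly the nonlinear elements of $Q$.
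\item If $|a|<|b|$, the convex blow-downs are exactly the functions $V_E$, where $E\ne\emptyset$ consists of unit vectors $\theta$ with $b\cdot\theta<a$ and at most one point $q\in\overline B$ with $b\cdot q=a$, and $E$ is not a single unit vector. The other blow-downs are the negatives of the convex ones for the velocity $(b,-a)$.
\end{enumerate}
\end{theorem}

Past-directed velocities reduce to (1) by replacing $u$ with $-u$. The next theorem answers the question of Aarons.

\begin{theorem}\label{aarons}
Let $b=0$, $a>0$, and let $\Lambda\subset\Sp$ be closed. If $c>-a$, then $V_\Lambda$ is the blow-down of an entire solution if and only if $\Lambda$ has at least two points. If $c\le-a$, this happens if and only if $\Lambda$ has at least two points and has a dense subset whose convex hull misses the ball $\{|p|^2\le1-a^2/c^2\}$.
\end{theorem}

Thus linear elements of $Q$ never occur, and all the others occur exactly when $c>-a$.

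In fact we prescribe more than the blow-down. The gradient of a convex entire solution converges along the diffusion generated by the linearized equation. Let $\mu_u$ be the law of the limit for the diffusion started at $0$ (see \S4), and let $u^*(p)=\sup_x(p\cdot x-u(x))$. We say that a measure is \emph{carried} by $E$ if $E$ contains a Borel set of full measure.

\begin{theorem}\label{measure}
Let $T$ and $c$ be arbitrary, and let $\mu$ be a probability measure on $\overline B$.
\begin{enumerate}
\item There is a convex entire solution $u$ with $\mu_u=\mu$ if and only if $\mu$ is carried by an admissible set and is not a point mass on $\Sp$. The blow-down of $u$ is then $V_{\supp\mu}$.
\item If $\int u^*d\mu<\infty$, this solution is unique up to an additive constant. The integral is finite if $f>0$ on $\conv\supp\mu$, and also if $c=0$ and $f$ has no zero on $\Sp\cap\supp\mu$.
\end{enumerate}
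\end{theorem}

We do not know whether uniqueness holds when the integral is infinite. For $c\ne0$ we do not treat blow-downs that are neither convex nor concave.

The constructions in \cite{T,D} use barriers with prescribed heights at infinity, and these depend on $f$ being positive in the prescribed null directions. We leave the heights free and fix the measure instead. The idea is analogous to moment measures \cite{CK} and to Bass martingales \cite{BBHK}. The hypothesis that $u$ is convex is removed in \S2 and \S3. There we use the Lorentzian distance as an exhaustion, following Cheng and Yau \cite{CY}, and the domain of dependence, as in \cite{BSS}. Our three-point maximum principle is in the spirit of Korevaar \cite{K}, Alvarez, Lasry and Lions \cite{ALL}, and Andrews \cite{An}. Theorem \ref{measure} is proved in \S4 and \S5, and the other three theorems in \S6.

\section{Null hyperplanes and the distance to a soliton}

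In this section and the next, $M$ is the graph of an entire solution $u$. We write $\|X\|^2=\lan X,X\ran$, which may be negative. Distinct points of $M$ are spacelike separated. Replacing $u$ by $-u$ changes $(b,a,c)$ into $(b,-a,-c)$.

We shall use two elementary identities. If $n$ curves in $M$ pass through a point with orthonormal velocities, then their accelerations satisfy
\begin{equation}\label{acc}
\sum\lan\ddot X,\nu\ran=-H=\lan T,\nu\ran-c .
\end{equation}
If $\nu,\nu'$ are future unit timelike vectors and $\cosh\alpha=-\lan\nu,\nu'\ran$, $\alpha\ge0$, then the boost taking $\nu$ to $\nu'$ maps an orthonormal basis $e_i$ of $\nu^\perp$ to an orthonormal basis $e_i'$ of $\nu'^\perp$ with
\begin{equation}\label{couple}
\sum_i\lan e_i,e_i'\ran=n-1+\cosh\alpha .
\end{equation}

For a null vector $\xi\ne0$ put $h(\xi)=\sup_{X\in M}\lan X,\xi\ran$, and define
$$\cN=\{\xi:\ h(\xi)<\infty\},\qquad \cD=\{P:\ \lan P,\xi\ran<h(\xi)\ \text{for all }\xi\in\cN\}.$$
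Note that $h(\theta,1)=u^*(\theta)$. Future vectors in $\cN$ correspond to null hyperplanes below $M$, and past vectors to null hyperplanes above $M$. The set $\cD$ is convex. It contains $M$, because $\lan X,\xi\ran$ has no critical point on $M$. If $\cN$ contains both a future and a past vector, the corresponding hyperplanes are parallel, and $\cN=\R\xi\setminus\{0\}$. In every case $\lan\xi,\xi'\ran\le0$ on $\cN\times\cN$, so $\cD+r\xi\subset\cD$ for $\xi\in\cN$ and $r\ge0$.

\begin{lemma}\label{proper}
The set $\cD$ is open, and $\|X-P\|^2\to+\infty$ as $X\to\infty$ in $M$, locally uniformly for $P\in\cD$.
\end{lemma}

\begin{proof}
Take $P=0$. By compactness there are $\eta>0$ and finitely many points $X_j=(x_j,u(x_j))$ such that, for each $\theta\in\Sp$ and each sign, $\theta\cdot x_j\pm u(x_j)>\eta$ for some $j$. These inequalities persist under small translations of $M$. Since
$$|u(r\theta)-u(x_j)|\le|r\theta-x_j|=r-\theta\cdot x_j+O(1/r),$$
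we get $|u(r\theta)|\le r-\eta/2$ for large $r$. Both assertions follow.
\end{proof}

Hence the function
$$\rho(P)=\tau(P)^2=\max_{X\in M}\big(-\|X-P\|^2\big)$$
is locally Lipschitz on $\cD$. It vanishes on $M$ and is positive elsewhere. We call a maximum point $X$ a \emph{foot} of $P$. For $P\notin M$, the first and second derivative tests at a foot give
\begin{equation}\label{foot}
X=P\pm\tau\nu,\qquad \pm H\le n/\tau ,
\end{equation}
with the upper sign if $P$ is below $M$ and the lower sign if it is above. The derivative of $\rho$ in a direction $W$, where it exists, is at least $2\lan X-P,W\ran$. So \eqref{geo} and \eqref{foot} give, almost everywhere along any segment in $\cD$ parallel to $T$,
\begin{equation}\label{ode}
\frac{d}{dt}\rho(P+tT)\ge-2n\pm2c\,\tau(P+tT).
\end{equation}

\begin{lemma}\label{invariant}
We have $\lan T,\xi\ran\le0$ for all $\xi\in\cN$. Hence $\cD+tT\subset\cD$ for $t\ge0$.
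\end{lemma}

\begin{proof}
Choose a segment $[P,P+sT]\subset\cD$ with $s>0$. For $P'$ on it,
$$\rho(P'+r\xi)=\max_{X\in M}\big(-\|X-P'\|^2+2r\lan X-P',\xi\ran\big).$$
This is $O(r)$ uniformly in $P'$, and $\rho(P'+r\xi)/2r\to h(\xi)-\lan P',\xi\ran$ as $r\to\infty$. By \eqref{ode}, $\rho(P+sT+r\xi)\ge\rho(P+r\xi)-O(\sqrt r)$. Divide by $2r$ and let $r\to\infty$.
\end{proof}

\begin{lemma}\label{slab}
If $c=0$, then $\cN$ does not contain both a future and a past vector.
\end{lemma}

\begin{proof}
Otherwise $\cD+\R T=\cD$ by Lemma \ref{invariant}, and \eqref{ode} gives $\rho(X-sT)\le2ns$ for $X\in M$ and $s\ge0$. Assume $0\in M$. For $\sigma>1$ and $\ep>0$, consider on $M\times M\times[0,t_1]$ the function
$$\Psi=-\|Y+\sigma^2tT-X-tT\|^2-\ep\|X+tT\|^2-\big(2n(\sigma-1)^2+(2n+1)\ep\big)t .$$
Its first term is at most $2n(\sigma^2-1)t$. So Lemma \ref{proper}, applied first to $X$ and then to $Y$, shows that $\Psi$ attains its maximum. Suppose that this happens with $t>0$. The ambient gradients of $\Psi$ in $X$ and $Y$ are then normal to $M$. Choose bases $e_i$ at $X$ and $e_i'$ at $Y$ as in \eqref{couple}, and move $(X,Y)$ with velocities $(e_i,\sigma e_i')$. By \eqref{acc} the terms containing $T$ cancel, and
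$$0\le\partial_t\Psi-\sum_i\ddot\Psi=2\sum_i\|\sigma e_i'-e_i\|^2-2n(\sigma-1)^2-\ep\le-\ep .$$
So the maximum is attained at $t=0$, where $\Psi\le0$.

Let $\ep\to0$ and put $s=(\sigma^2-1)t$. Since $t_1$ is arbitrary, $\rho(Y+sT)\le2ns(\sigma-1)/(\sigma+1)$ for all $s>0$ and $Y\in M$. Letting $\sigma\to1$ gives $Y+sT\in M$. Thus $T$ is tangent to $M$ and $H=0$. An entire maximal spacelike graph is a hyperplane \cite{CY}, and then $\cN=\emptyset$, a contradiction.
\end{proof}

\begin{lemma}\label{hopf}
We have $f>0$ at every non-extreme point of the convex set $\{u^*<\infty\}$.
\end{lemma}

\begin{proof}
Let $u^*(p\pm e)<\infty$ with $e\neq0$. Then $|p|<1$, and $w=u-p\cdot x\ge|e\cdot x|-C$. Add a constant so that $\inf w=0$. There is $r_0>2$ such that every $x_0\in\R^n$ lies within distance $r_0-1$ of a point $y$ with $w\ge1$ on $B_1(y)$. Suppose $f(p)\le0$, and put
$$\psi=\eta\big(e^{-\gamma|x-y|^2}-e^{-\gamma r_0^2}\big)\qquad\text{on }1\le|x-y|\le r_0 .$$
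Take $\gamma$ large and then $\eta\in(0,1)$ small, independently of $y$. Then $|p+D\psi|\le(1+|p|)/2$ and $\tr(G(p+D\psi)D^2\psi)>f(p+D\psi)$. So $w-\psi$ has no interior minimum, and $w\ge\psi$ on the annulus. This bounds $w(x_0)$ from below by a positive constant independent of $x_0$, a contradiction.
\end{proof}

\section{Convexity}

\begin{theorem}\label{convex}
If $c\ge0$ and $\cN$ contains no past vector, then $u$ is convex.
\end{theorem}

\begin{proof}
Define $R=R(t)$ by $R'=1/R+c$, $R(0)=0$. Assume $0\in M$, fix $t_1>0$, and put $M_t=M+(t-t_1)T$ for $0\le t\le t_1$. By Lemmas \ref{proper} and \ref{invariant}, $\|X\|^2$ is proper on $M_t$ uniformly in $t$, and $\|X\|^2\ge-C_0$ there. By hypothesis, $\cD$ is preserved by upward translations.

A \emph{configuration} at time $t\in(0,t_1]$ consists of points $X\in M_t$ and $P$, and future unit timelike vectors $\nu_1,\nu_2$ and $\nu=\lambda_1\nu_1+\lambda_2\nu_2$ with $\lambda_k\ge0$, subject to two conditions:
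$$Y_k:=P-R\nu_k\in M_t\quad(k=1,2),\qquad X\text{ is in the timelike future of }Y:=P-R\nu .$$
Thus $X$ lies above an arc of a hyperbola with endpoints on $M_t$. We shall show that there is no configuration. Put $\delta=\sqrt{-\|X-Y\|^2}$ and $\lambda_0=1-\lambda_1-\lambda_2\in[0,1)$, and let
$$\Psi=e^{-c^2t}\delta^2-\ep\big(\|X\|^2+C_0+C_1t\big),\qquad C_1=2n+1+2c\sqrt{C_0}.$$
If a configuration exists, we fix $\ep>0$ with $\sup\Psi>0$.

\emph{Step 1. The supremum is attained.} For any point $Z$, expanding $Y_k-Z=Y-Z+R(\nu-\nu_k)$ gives
\begin{equation}\label{ident}
\sum_{k=1}^2\lambda_k\|Y_k-Z\|^2=(1-\lambda_0)\|Y-Z\|^2+2\lambda_0R\big(R+\lan Z-Y,\nu\ran\big).
\end{equation}
For $Z=X$ the left side is nonnegative. With the reversed Cauchy--Schwarz inequality, we obtain
\begin{equation}\label{bound}
\lambda_0>0,\qquad \delta\le-\lan X-Y,\nu\ran<R .
\end{equation}
Along a maximizing sequence, therefore, $X$ is bounded, and $\delta$ and $t$ are bounded away from zero.

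Next take $Z=X+(0,1)$, and put $d^2=-\|Y-Z\|^2=\delta^2+1+2(X-Y)_{n+1}$. Then $\lan Z-Y,\nu\ran\le-d$. By \eqref{ident}, either $d\le R$ or $d^2\le\max_k(-\|Y_k-Z\|^2)$, and the last quantity is bounded by Lemma \ref{proper}. Hence $Y$ is bounded. So $X-Y$ stays in a compact set of timelike vectors, and \eqref{bound} shows that $\nu$ and $P$ are bounded. The points $Y_k$ now lie in the past of a fixed point $(0,L)$ with $L>0$, so they are bounded by Lemma \ref{proper}. A subsequence converges to a maximizing configuration. Since $\lambda_0>0$, it has $\nu_1\ne\nu_2$ and $\lambda_1,\lambda_2>0$.

\emph{Step 2. First variations.} Every variation satisfies $\lan\dot Y_k,\nu_k\ran=\lan\dot P,\nu_k\ran+\dot R$, and likewise for $Y$ and $\nu$. Hence
\begin{equation}\label{first}
\lan\dot Y,\nu\ran=\sum_k\lambda_k\lan\dot Y_k,\nu_k\ran+\lambda_0\dot R .
\end{equation}
As $\nu_1,\nu_2$ are independent, $\dot P$ and $\dot\nu_k$ can be chosen to produce any given $\dot Y_1,\dot Y_2$. By the implicit function theorem the nearby configurations form a manifold, and an infinitesimal variation is tangent to it whenever $\dot X-\dot tT$ and $\dot Y_k-\dot tT$ are tangent to $M_t$.

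Let $\Pi$ be the plane spanned by $\nu_1,\nu_2$. Keep $t,X,Y_1,Y_2$ fixed. Moving $\nu$ along its arc makes $\dot Y$ any vector of $\Pi\cap\nu^\perp$. Taking $\dot P=e\perp\Pi$ with $\lambda_1,\lambda_2$ fixed gives $\dot Y=\lambda_0e$. Therefore $X-Y=\delta\nu$. Now vary $Y_k$ in $M_t$. By \eqref{first}, $\nu_k$ is the normal of $M_t$ at $Y_k$.

Finally vary $X$. Let $\nu'$ be the normal at $X$, $\cosh\alpha=-\lan\nu,\nu'\ran$ and $\kappa=e^{-c^2t}$. We get $\kappa\delta\nu+\ep X=m\nu'$ for some $m\in\R$. Thus
$$-\ep^2C_0\le\ep^2\|X\|^2=\kappa^2\delta^2\sinh^2\alpha-(m-\kappa\delta\cosh\alpha)^2,$$
and so
\begin{equation}\label{m}
m\ge\kappa\delta e^{-\alpha}-\ep\sqrt{C_0}\ge\kappa\delta(1-\alpha)-\ep\sqrt{C_0}.
\end{equation}

\emph{Step 3. Second variations.} Let $e_1\in\Pi$ and $e_2,\dots,e_n\perp\Pi$ be an orthonormal basis of $\nu^\perp$, and let $e_i'$ be as in \eqref{couple}. We choose $n$ curves of configurations at time $t$, with $\dot X=e_i'$ and $\dot Y=e_i$. For $i\ge2$, the velocity of $(P,Y_1,Y_2,Y)$ is that of translation in the direction $e_i$. For $i=1$, it is that of a boost of $\Pi$ centered at $P$. These variations are allowed, because the resulting vectors $\dot Y_k$ form an orthonormal basis of $\nu_k^\perp$.

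On each curve $\lan\ddot Y,\nu\ran=\lan\ddot P,\nu\ran+R\|\dot\nu\|^2$, and likewise for $Y_k,\nu_k$. Also $\|\dot\nu\|^2=\|\dot\nu_k\|^2$ equals $R^{-2}$ for $i=1$ and $0$ for $i\geq2$. By \eqref{acc},
$$\sum_i\lan\ddot Y,\nu\ran=\sum_k\lambda_k\Big(\lan T,\nu_k\ran-c-\frac1R\Big)+\frac1R=\lan T,\nu\ran+\lambda_0R'-c .$$
Let $\partial_t$ be a variation with $\dot t=1$ and $\dot X=\dot Y_k=T$. By \eqref{first}, $\lan\partial_tY,\nu\ran=\lan T,\nu\ran+\lambda_0R'$. Since $\sum\|e_i'-e_i\|^2=2-2\cosh\alpha\le-\alpha^2$, we conclude from \eqref{acc} and \eqref{m} that
\begin{align*}
0\le\partial_t\Psi-\sum_i\ddot\Psi&=-c^2\kappa\delta^2+2c(\kappa\delta-m)+2\kappa\sum_i\|e_i'-e_i\|^2+\ep(2n-C_1)\\
&\le\kappa\big(-c^2\delta^2+2c\delta\alpha-2\alpha^2\big)-\ep<0 .
\end{align*}
So there is no configuration.

\emph{Step 4.} Let $Y_1\ne Y_2$ be points of $M=M_{t_1}$ with midpoint $Y_0$, and put $\ell^2=\|Y_1-Y_0\|^2$. Choose a future unit timelike vector $\nu\perp Y_1-Y_2$, and take $P=Y_0+\sqrt{R^2+\ell^2}\,\nu$ with $R=R(t_1)$. We have shown that $P-R\nu$ lies on or above $M$. As $t_1\to\infty$, we have $R\to\infty$ and $P-R\nu\to Y_0$. Hence $u$ is convex.
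\end{proof}

Lemma \ref{slab} and Theorem \ref{convex}, applied to $u$ or $-u$, give the following.

\begin{corollary}\label{either}
If $c=0$, every entire solution is convex or concave.
\end{corollary}

\begin{proposition}\label{nolinear}
For any $T$ and $c$, no entire solution has blow-down $\theta\cdot x$ with $|\theta|=1$.
\end{proposition}

\begin{proof}
Suppose that $u$ does. We may assume $c\ge0$. A convex or concave function with this blow-down is affine with gradient $\theta$, which is impossible. So $c>0$ and $\cN$ contains a past vector. Put $\xi=(\theta,1)$ and $s(X)=-\lan X,\xi\ran$. Then $s=o(|x|)$ on $M$, $\cN\subset\R\xi$, and $-\xi\in\cN$. In particular $\cD+\R\xi=\cD$, and Lemma \ref{invariant} gives $f(\theta)=-\lan T,\xi\ran\le0$.

\emph{Case 1: $f(\theta)<0$.} Take $P\in\cD$ above $M$. Let $X_r=(x_r,u(x_r))$ be a foot of $P+r\xi$, and $\tau_r=\tau(P+r\xi)$. Comparison with the point of $M$ directly below $P$ shows that $\tau_r\to\infty$. By \eqref{foot}, $f(Du(x_r))=vH\ge-n/\tau_r$. Hence $1-\theta\cdot Du(x_r)\ge\kappa>0$ for large $r$, and
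$$s(P)-s(X_r)=-\tau_r\lan\nu,\xi\ran\ge\kappa\tau_r/v .$$
It follows that $\frac{d}{dr}\tau_r^2\ge2\kappa\tau_r$ almost everywhere, so $\tau_r\ge\kappa r/2$ for large $r$. Then $s(X_r)\to-\infty$ and $|x_r|\le C+r+\tau_r/v\le C'|s(X_r)|$. This contradicts $s=o(|x|)$.

\emph{Case 2: $f(\theta)=0$.} Now $\cD+\R T=\cD$. Put $s_+=\sup_Ms<\infty$, and fix $X_0\in M$ and $\eta>0$. Choose $P\in\cD$ below $M$ with
$$0<s_+-s(P)\le\eta\big(s(P)-s(X_0)\big),\qquad \tau(P)\ge2n/c .$$
This is done by moving a point of $M$ with $s$ close to $s_+$ far in the direction $-\xi$. By \eqref{ode}, $P_t=P+tT$ stays below $M$ and $\tau(P_t)\ge ct/2$ for $t\ge0$.

A foot $X$ of $P_t$ satisfies $s(P)<s(X)<s_+$. So there is $\beta\in(0,1)$ with $\beta/(1-\beta)\le\eta$ such that $W=(1-\beta)X+\beta X_0-P_t$ is orthogonal to $\xi$. Then
$$0\le\|W\|^2=(1-\beta)\|X-P_t\|^2+\beta\|X_0-P_t\|^2-\beta(1-\beta)\|X-X_0\|^2 .$$
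Thus $c^2t^2/4\le\tau(P_t)^2\le\eta\|X_0-P_t\|^2$. Letting $t\to\infty$ gives $c^2\le4\eta\|T\|^2$, which is false for small $\eta$.
\end{proof}

\section{The measure at infinity}

In this section $u$ is a convex entire solution with $u(0)=0$, and $K$ is the closure of $Du(\R^n)$. We recall from \cite{R} that $K$ is convex, that its relative interior lies in $Du(\R^n)$, and that $u$ has blow-down $V_K$. The function $u^*$ is nonnegative, convex and lower semicontinuous, and $u^*(Du)=x\cdot Du-u$. Write $S=D^2u$ and $G=(g^{ij})$. Since $G\ge I$, equation \eqref{eq} gives $0\le S\le f(Du)I$. In particular $f\ge0$ on $K$.

The linearized operator is
$$\cL w=g^{ij}(Du)w_{ij}+\big(g^{ij}_{p_k}(Du)u_{ij}-f_{p_k}(Du)\big)w_k ,$$
with summation over repeated indices. Differentiating the equation along translations and dilations, we find
\begin{equation}\label{L}
\cL u_k=0,\qquad \cL\big(u^*(Du)\big)=f(Du),\qquad \cL\big(\phi(Du)\big)=\tr\big(GS\,D^2\phi\,S\big)
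\end{equation}
for smooth functions $\phi$.

Let $x_t$ be the diffusion generated by $\cL$ with $x_0=0$; see \cite{P}. Let $\zeta_R$ be its exit time from $B_R(0)$, which has finite mean, and let $\zeta=\lim\zeta_R$. The diffusion enters any given open set with positive probability. The process $p_t=Du(x_t)$ is a bounded martingale, so it has a limit $p_\infty$ as $t\uparrow\zeta$. We put $p_t=p_\infty$ for $t\ge\zeta$, and \emph{define $\mu_u$ to be the law of $p_\infty$}.

The barycenter of $\mu_u$ is $Du(0)\in B$. If an affine function is nonnegative on $\supp\mu_u$, it is nonnegative along $p_t$, and hence on $Du(\R^n)$. Therefore
\begin{equation}\label{hull}
K=\conv\supp\mu_u .
\end{equation}

The function $\phi=-\sqrt{1-|p|^2}$ has $D^2\phi\ge G$, and $\tr(GSGS)\ge f^2/n$. So It\^o's formula and \eqref{L} give
\begin{equation}\label{L2}
\EE\int_0^\zeta f(p_t)^2dt\le n .
\end{equation}
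It\^o's formula, Fatou's lemma and \eqref{L2} also give
\begin{equation}\label{I}
\EE\,u^*(p_t)\le I(t):=\EE\int_0^{t\wedge\zeta}f(p_s)\,ds=o(\sqrt t)\qquad(t\to\infty).
\end{equation}
For the last estimate, apply the Cauchy--Schwarz inequality on $[t_0,t]$ with $t_0$ large. Similarly, Fatou's lemma and Jensen's inequality show that
\begin{equation}\label{energy}
\int u^*d\mu_u=\lim_{R\to\infty}\EE\,u^*(p_{\zeta_R})=\EE\int_0^\zeta f(p_t)\,dt .
\end{equation}

\begin{proposition}\label{necessary}
The measure $\mu_u$ is carried by an admissible set.
\end{proposition}

\begin{proof}
If $\zeta=\infty$, then $f(p_\infty)=0$ almost surely by \eqref{L2}. The coefficients of $\cL$ are bounded on each set $\{|Du|\le1-\eta\}$, so the diffusion cannot explode inside such a set. Hence, if $\zeta<\infty$, then almost surely $|p_\infty|=1$, and also $u^*(p_\infty)<\infty$ by \eqref{I}. Thus $\mu_u$ is carried by $E_1\cup(K\cap\{f=0\})\subset\Gamma$, where
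\begin{equation}\label{E1}
E_1=\{\theta\in\Sp:\ u^*(\theta)<\infty\}\subset K .
\end{equation}

If $c>0$, then $f$ is strictly concave and nonnegative on $K$. So $\supp\mu_u$ is admissible.

If $c<0$, then $f$ is strictly convex and has at most one zero $q$ in $K$. Suppose that $q$ is a non-extreme point of $\conv(E_1\cup\{q\})$. Then $q\in\conv E_1$, and $q$ is a non-extreme point of $\{u^*<\infty\}$, contrary to Lemma \ref{hopf}. So $E_1\cup(K\cap\{f=0\})$ is admissible.

Let $c=0$, so that $f$ is affine. It suffices to show that the restriction of $\mu_u$ to $\{f=0\}$ is supported in at most one point. Suppose that its support contains $q_1\neq q_2$. Put $r=|q_1-q_2|/4$, and let $A$ be the event $\{f(p_\infty)=0\}$. On $A$ we have $f(p_s)=0$ for $s\ge\zeta$. So \eqref{I} gives
$$\frac1t\int_t^{2t}\EE\Big[1_A\big(tf(p_s)+u^*(p_s)\big)\Big]ds\le2I(2t)=o(\sqrt t).$$
For $k=1,2$ and large $t$, the probability that $A$ occurs and $|p_s-q_k|<r$ for all $s\geq t$ has a positive lower bound. Hence there are points $p^k\in K$, depending on $t$, with
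$$|p^k-q_k|<r,\qquad tf(p^k)+u^*(p^k)=o(\sqrt t).$$
By convexity of $u^*$ we can move them slightly into the relative interior of $K$.

Put $m=\max_kf(p^k)+1/t=o(1/\sqrt t)$. Each point $p$ of the segment $[p^1,p^2]$ equals $Du(x)$ for some $x$, and $D^2u(x)\le mI$. Testing the definition of $u^*(p+y)$ at $x+y/m$ gives
$$u^*(p+y)\ge u^*(p)+x\cdot y+\frac{|y|^2}{2m}-o(|y|^2).$$
So the continuous function $u^*(p)-|p|^2/2m$ is convex on the segment. As $u^*\ge0$ at the midpoint,
$$4r^2\le|p^1-p^2|^2\le4m\big(u^*(p^1)+u^*(p^2)\big)=o(1)\qquad(t\to\infty).$$
This is a contradiction.
\end{proof}

\section{Entire solitons with prescribed measure}

\begin{lemma}\label{compact}
Let $u_k$ be smooth convex functions on $\R^n$ with $|Du_k|<1$, $u_k(0)=0$, $Du_k(0)\to p\in B$ and $\tr(G(Du_k)D^2u_k)\le C$. Then a subsequence converges in $C^1_{\rm loc}$ to a convex function $u$ with $|Du|<1$ everywhere.
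\end{lemma}

\begin{proof}
We have $0\le D^2u_k\le CI$, which gives the convergence. We also have
$$D^2u_k(Du_k,Du_k)\le C(1-|Du_k|^2).$$
Suppose $|Du(x_0)|=1$, and follow the flow line of $-Du_k$ from $x_0$. Along it, $(1-|Du_k|^2)'\le2C(1-|Du_k|^2)$. So $|Du_k|\to1$ uniformly on each time interval $[0,s]$. In the limit we find $x_s$ with $|x_s-x_0|\le s$ and $u(x_s)=u(x_0)-s$. For large $s$ this contradicts $u\ge p\cdot x$.
\end{proof}

\begin{proposition}\label{exist}
Let $\mu$ be a probability measure carried by an admissible set $E$, and not a point mass on $\Sp$. Then $\mu=\mu_u$ for some convex entire solution $u$.
\end{proposition}

\begin{proof}
Put $K=\conv\supp\mu$. By admissibility and continuity, $\supp\mu\subset\Gamma$ and $f\ge0$ on $K$. The barycenter of $\mu$ lies in $B$.

\emph{Step 1. A regularized equation.} Fix $\delta\in(0,1/2)$ and a probability measure $\sum_{i=1}^Nm_i\delta_{p_i}$ with $m_i>0$ and $p_i\in\supp\mu$. Put $\hat p_i=(1-\delta)p_i$. Let $F=\chi f$, where $0\le\chi\le1$ is smooth, $\chi=1$ for $|p|\le1-2\delta$, and $\chi=0$ for $|p|\ge1-\delta$. If $\omega$ denotes the modulus of continuity of $f$ on $\overline B$ at $\delta$, then
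\begin{equation}\label{F}
F(\hat p_i)\le\omega,\qquad F\ge-\omega\quad\text{on }(1-\delta)K .
\end{equation}
Let $\hat G$ be a smooth positive definite matrix function on $\R^n$ that equals $G$ for $|p|\le1-\delta$ and is constant outside a compact set. For $y\in\R^N$ define the convex function
$$W_y(x)=\frac1\beta\log\sum_{i=1}^Ne^{\beta(\hat p_i\cdot x+y_i)} .$$
It satisfies $DW_y\in(1-\delta)K$ and $D^2W_y\le\beta I$. Choose $\beta\in(0,1)$ with $\beta\sup\tr\hat G\le\delta$, and put $\ep=\delta\beta/(1+\log N)$. We consider
\begin{equation}\label{reg}
\ep(u-W_y)=\tr\big(\hat G(Du)D^2u\big)-F(Du),\qquad u-W_y\in C^{2,\alpha}_b(\R^n).
\end{equation}

This problem has a unique solution $u_y$, which depends smoothly on $y$. Indeed, the linearization $\ep-\hat\cL$ is uniformly elliptic with bounded H\"older coefficients. So it satisfies the maximum principle on $\R^n$ for functions bounded above, and it is an isomorphism $C_b^{2,\alpha}\to C_b^\alpha$. Replace $(W_y,F)$ by $(\sigma W_y,\sigma F)$, $0\le\sigma\le1$. The maximum principle bounds $u-\sigma W_y$, and applied to difference quotients it gives $|Du|\le1$. The interior $C^{1,\alpha}$ estimate \cite[Theorem 13.6]{GT} and Schauder estimates then give uniform $C^{2,\alpha}_b$ bounds. The continuity method and the implicit function theorem now apply.

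By \eqref{F}, the functions $\hat p_i\cdot x+y_i-\omega/\ep$ are subsolutions of \eqref{reg}, and $W_y+(\delta+\omega)/\ep$ is a supersolution. Since $W_y\le\max_i(\hat p_i\cdot x+y_i)+\beta^{-1}\log N$, we obtain
\begin{equation}\label{err}
|\ep(u_y-W_y)|\le\delta+\omega .
\end{equation}

The function $u=u_y$ is convex. To see this, note that $\Phi(x,x')=2u(\frac{x+x'}2)-u(x)-u(x')$ is bounded above. Take a sequence along which $\Phi\to\sup\Phi$, $D\Phi\to0$ and $D^2\Phi\le o(1)I$. The gradients of $u$ at the three points then differ by $o(1)$, and its bounded Hessians satisfy
$$2D^2u\big(\tfrac{x+x'}2\big)-D^2u(x)-D^2u(x')\le o(1)I.$$
Equation \eqref{reg} and the convexity of $W_y$ give $\ep\sup\Phi\le0$.

\emph{Step 2. Choice of $y$.} The bounded functions $\pi_i=\partial u_y/\partial y_i$ satisfy
\begin{equation}\label{pi}
(\ep-\hat\cL)\pi_i=\ep\,\partial W_y/\partial y_i ,
\end{equation}
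and similarly $(\ep-\hat\cL)Du_y=\ep DW_y$. By the maximum principle, the relations
$$\pi_i\ge0,\qquad \sum_i\pi_i=1,\qquad Du_y=\sum_i\pi_i\hat p_i$$
follow from the corresponding ones for $W_y$. In particular $|Du_y|\le1-\delta$, so $\hat G(Du_y)=G(Du_y)$.

The function $y\mapsto u_y(0)-\sum m_iy_i$ is invariant under translations along $(1,\dots,1)$. By \eqref{err} it differs from $\max y_i-\sum m_iy_i$ by a bounded amount, so it attains its minimum. We fix a minimum point $y$. Then $\pi_i(0)=m_i$ for all $i$.

\emph{Step 3. The limit.} Let $\delta\to0$ along a sequence, and let $\sum m_i\delta_{p_i}\to\mu$ weakly. The term $\ep(u_y-W_y)$ and its gradient tend to zero uniformly, and $Du_y(0)$ tends to the barycenter of $\mu$. By Lemma \ref{compact}, a subsequence of $u_y-u_y(0)$ converges in $C^1_{\rm loc}$ to a convex function $u$ with $|Du|<1$. On each compact set the gradients are eventually bounded away from $\Sp$, and $F$ equals $f$ near their range. By Schauder estimates the convergence holds in $C^2_{\rm loc}$, and $u$ is an entire solution. The coefficients of $\hat\cL$ converge locally uniformly to those of $\cL$.

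For $g\in C(\overline B)$, equation \eqref{pi} gives $|\hat\cL\sum g(p_i)\pi_i|\le2\ep\sup|g|$. Apply interior $W^{2,r}$ estimates, $r>n$, and a diagonal argument over a countable dense set of functions $g$. Along a subsequence, the measures $\sum\pi_i(x)\delta_{p_i}$ converge for every $x$ to probability measures $\mu_x$ such that
$$\mu_0=\mu,\qquad Du(x)=\int p\,d\mu_x(p),\qquad \cL\int g\,d\mu_x=0\quad\text{for all }g\in C(\overline B).$$

\emph{Step 4. Identification of $\mu_u$.} Along the diffusion of \S4, the processes $\int g\,d\mu_{x_t}$ are bounded martingales. Hence, as $t\uparrow\zeta$, the measures $\mu_{x_t}$ converge almost surely to a random probability measure $\tilde\mu$. Its expectation is $\mu$ and its barycenter is $p_\infty$. In particular $\tilde\mu$ is almost surely carried by $E$.

A probability measure carried by a convex subset of $\R^n$ has its barycenter in that set. If $\tilde\mu$ is not a point mass, we split it by a hyperplane into two parts with distinct barycenters. This shows that $p_\infty$ is a non-extreme point of $\conv E$, so $|p_\infty|<1$ and $f(p_\infty)>0$. But $p_\infty\in\Gamma$ almost surely by Proposition \ref{necessary}. Hence $\tilde\mu=\delta_{p_\infty}$ almost surely, and taking expectations gives $\mu_u=\mu$.
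\end{proof}

\begin{proof}[Proof of Theorem \ref{measure}]
Part (1) follows from \eqref{hull} and Propositions \ref{necessary} and \ref{exist}.

For part (2), let $u,\tilde u$ be convex entire solutions vanishing at $0$, with the same measure $\mu$. They have the same $K$ and the same gradient $p_0$ at $0$. We may assume that $K$ is not a point. Then $f(Du)>0$ everywhere, since otherwise a tangent plane of $u$ would be a solution touching $u$ from below, contrary to the strong maximum principle. The same holds for $\tilde u$.

We use the constant rank theorem \cite[Theorem 1.1]{BG}: a smooth convex solution of a smooth elliptic equation $\mathcal F(D^2u,Du)=0$ has a Hessian of constant rank, provided that $\mathcal F(A^{-1},p)$ is convex in $A>0$ for each $p$. It applies to \eqref{eq}. By Sard's theorem the rank is $\dim K$. Hence $Du$ and $D\tilde u$ map onto the relative interior of $K$, and $u^*,\tilde u^*$ are smooth there.

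Let $S$ and $\tilde S$ be the Hessians of $u$ and $\tilde u$ at points with the same gradient $p$. Their range is the linear space parallel to $K$, and $D^2\tilde u^*(p)=\tilde S^{-1}$ on this space. Since $\tr(GS)=\tr(G\tilde S)=f(p)$, formula \eqref{L} gives
$$\cL\big(\tilde u^*(Du)\big)=\tr(GS\tilde S^{-1}S)=f(Du)+\Theta,\qquad \Theta=\tr\big(G(S-\tilde S)\tilde S^{-1}(S-\tilde S)\big)\ge0 .$$
As $\tilde u^*(p_0)=0$, Jensen's inequality and \eqref{energy} yield
$$\int\tilde u^*d\mu\ge\lim_{R\to\infty}\EE\,\tilde u^*(p_{\zeta_R})=\int u^*d\mu+\EE\int_0^\zeta\Theta\,dt .$$
By symmetry, $\int u^*d\mu\ge\int\tilde u^*d\mu$. If $\int u^*d\mu<\infty$, it follows that $\Theta\equiv0$. So $u^*$ and $\tilde u^*$ have the same Hessian on the relative interior of $K$. Both attain their minimum $0$ at $p_0$. Therefore they agree there, and $u=\tilde u$.

If $f>0$ on $K$, the integral is finite by \eqref{L2} and \eqref{energy}. In the remaining case, $c=0$ and $\supp\mu$ consists of a point $q\in B$ with $f(q)=0$ and a compact subset of $\Sp\cap\{f>0\}$. Then $f(p)\ge\kappa|p-q|$ on $K$ for some $\kappa>0$. The function
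$$\phi=-\sqrt{1-|p|^2}+f\log f+\frac{|p-q|^2}{f}$$
is bounded on $K\setminus\{q\}$. On $(K\cap B)\setminus\{q\}$ it satisfies
$$D^2\phi(y,y)\ge G(y,y)+\frac{(Df\cdot y)^2}f+\frac2f\Big|y-\frac{Df\cdot y}{f}(p-q)\Big|^2\ge\frac{\kappa'}f\,G(y,y)$$
for some $\kappa'>0$, because $G$ is bounded near $q$ and $f$ is bounded below away from $q$. Thus $\cL(\phi(Du))\ge\kappa'f(Du)/n$, and the right side of \eqref{energy} is finite.
\end{proof}

\section{Blow-downs and the question of Aarons}

\begin{proof}[Proof of Theorem \ref{main}]
Let $E$ be admissible. Choose a probability measure carried by a countable dense subset of $E$ and giving positive mass to each of its points. Theorem \ref{measure} provides a convex entire solution with blow-down $V_E$.

Conversely, let $u$ be an entire solution with $u(0)=0$ and with convex blow-down $V$. The convergence to $V$ is locally uniform, and $V=V_K$ for a compact convex set $K\subset\overline B$. By Proposition \ref{nolinear}, $K$ is not a single unit vector. Hence $V$ is not bounded above by any $\theta\cdot x$ with $|\theta|=1$, and $\cN$ contains no past vector.

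If $c\ge0$, then $u$ is convex by Theorem \ref{convex}. By Proposition \ref{necessary}, $\mu_u$ is carried by an admissible set, which we may intersect with $\supp\mu_u$. By \eqref{hull}, the resulting set $E$ satisfies $V=V_E$.

Now let $c<0$. For $p\in K\cap B$ and $\ep>0$, the function $u-p\cdot x+\ep\sqrt{1+|x|^2}$ attains its minimum. At a minimum point, $|Du-p|\le\ep$ and $D^2u\ge-\ep I$. Letting $\ep\to0$ in \eqref{eq} gives $f(p)\ge0$. By continuity, $f\ge0$ on $K$.

Let $p\in B$ be an exposed point of $K$. Then $V(x)=p\cdot x+o(|x-e|)$ near some $e\ne0$. Given $\eta>0$, take $r$ small and then $R$ large. The function
$$u(Rx)/R-p\cdot x-\eta|x-e|^2/r$$
has an interior maximum in $B_r(e)$. At the corresponding point, $|Du-p|\le2\eta$ and $D^2u\le(2\eta/rR)I$. Letting $R\to\infty$ and $\eta\to0$ gives $f(p)\le0$. Exposed points are dense among extreme points \cite[Theorem 18.6]{R}, so all extreme points of $K$ lie in $\Gamma$.

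The strictly convex function $f$ has at most one zero $q$ in $K$. If there is none, or if $q$ is extreme, then the extreme points of $K$ form the required admissible set. Otherwise all extreme points of $K$ lie in $\Sp$, and $f>0$ on $K\cap\Sp$. We claim that the set $E_1$ defined in \eqref{E1} is then dense in $K\cap\Sp$. This will finish the proof, because then $V=V_{E_1}$, and $E_1$ is admissible by Lemma \ref{hopf}.

Suppose that $\theta\in K\cap\Sp$ and $\eta\in(0,1)$ satisfy $\theta\cdot\theta'<1-\eta$ for all $\theta'\in E_1$. Then $P_\lambda=\lambda(\theta,1-\eta)\in\cD$ for all $\lambda>0$. Since $V(\theta)=1$, the point $P_\lambda$ is below $M$ for large $\lambda$. Comparison with the point of $M$ over $L\lambda\theta$, for any $L>1$, gives
$$\liminf_{\lambda\to\infty}\rho(P_\lambda)/\lambda^2\ge2(L-1)\eta.$$
Hence $\tau(P_\lambda)/\lambda\to\infty$. Let $(x_\lambda,u(x_\lambda))$ be a foot of $P_\lambda$. By \eqref{foot},
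$$|x_\lambda|\ge u(x_\lambda)\ge\tau(P_\lambda),\qquad Du(x_\lambda)=\frac{x_\lambda-\lambda\theta}{u(x_\lambda)-\lambda(1-\eta)},\qquad f(Du(x_\lambda))\le\frac n{\tau(P_\lambda)} .$$
Along a subsequence, $x_\lambda/|x_\lambda|\to\theta_0\in\Sp$. Since $|Du|<1$, the middle formula forces $V(\theta_0)=1$ and $Du(x_\lambda)\to\theta_0$. Thus $\theta_0\in K\cap\Sp$ and $f(\theta_0)\le0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{unforced}]
By Corollary \ref{either}, the blow-down exists and is convex or concave. We apply Theorem \ref{main} to $u$ or $-u$. Since $f$ is affine, a nonempty subset of $\Gamma$, other than a single unit vector, is admissible exactly when $f>0$ at all of its points except for at most one, where $f=0$. This gives (2).

In case (1), $f>0$ on $\overline B$ except possibly at one unit vector, where it vanishes. So the admissible sets are the subsets of $\Sp$ with at least two points. For the velocity $(b,-a)$ we have $f<0$ in $B$, and no set is admissible.
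\end{proof}

\begin{proof}[Proof of Theorem \ref{aarons}]
Here $f=a>0$ on $\Sp$. The set $\{f\le0\}$ is empty if $c>-a$, and it is the ball in the statement if $c\le-a$. Suppose $V_\Lambda=V_E$ with $E$ admissible. The closed convex hulls of $E$ and $\Lambda$ agree, so $\overline E\cap\Sp=\Lambda$, and $\Lambda$ has at least two points. As $E\cap B$ lies in a compact subset of $B$, the set $E\cap\Sp$ is dense in $\Lambda$. By admissibility, $f>0$ on its convex hull.

Conversely, if $\Lambda$ has at least two points, then any dense subset whose convex hull misses $\{f\le0\}$ is admissible. Theorem \ref{main} completes the proof.
\end{proof}

The dense subset cannot be replaced by $\Lambda$ itself. For example, let $n=2$ and $c=-a$. Then $V_\Lambda$ is a blow-down when $\Lambda$ is a closed half circle, but not when $\Lambda$ consists of its two endpoints.

\end{document}
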